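\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mcalg}{\mathcal{G}}
\newcommand{\mcalc}{\mathcal{C}}
\newcommand{\veps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\cut}{\mathrm{cut}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Short Proof of the Memory--Query Tradeoff\\ for Correlation Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garg, He and Papakonstantinou proved a memory--query tradeoff for estimating the optimal correlation clustering cost of an $n$-vertex graph, to additive error $\veps n^2$, from uniformly random adjacency-matrix queries. We give a short, elementary proof of their theorem. It follows the memory one query at a time, and it rests on a single inequality about graphs with even degrees. It needs no communication problem, no hybrid distributions and no hypercontractivity. The resulting bound is also stronger: an algorithm with $s$ bits of memory needs $\Omega(\max\{n/\veps^2,\ n^2/(s+\veps^2s^2)\})$ queries.
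\end{abstract}

\section{Introduction}

How many entries of a large adjacency matrix must an algorithm see if it can remember very few of them? We consider this question for correlation clustering \cite{BBC04}. Here one partitions the vertices of a graph, paying one unit for each edge between two parts and one unit for each non-edge within a part. With unlimited memory, $O(n/\veps^2)$ queries suffice to come within $\veps n^2$ of the optimal cost \cite{BCPV19}.

We work in the random query model of Raz and Zhan \cite{RZ20}, where the algorithm receives independent, uniformly random entries of its input. Time--space tradeoffs for Boolean functions in this model were proved in \cite{RZ20,Din24,GSV26}. The first tradeoff for an approximation problem is the main result of Garg, He and Papakonstantinou \cite[Theorem~3.1]{GHP26}. It says that estimating the optimal clustering cost to within $\veps n^2$, using $\gamma\sqrt n$ bits of memory, takes
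\begin{equation}\label{eq:ghp}
q=\begin{cases}
\Omega\left(\min\left\{\dfrac{n}{\veps^2\sqrt\gamma},\ \dfrac{n^{3/2}}{\gamma}\right\}\right)&\text{if }\gamma<1,\\[10pt]
\Omega(n/\veps^2)&\text{if }\gamma\ge1
\end{cases}
\end{equation}
queries. The parameter range is $\omega(n^{-1/2})<\veps<0.05$ and $\gamma=\omega(\log n/\sqrt n)$, and the success probability is $99/100$. The same paper has two lower bounds for finding a clustering in other query models, which are not our subject.

\subsubsection*{A stronger tradeoff with a shorter proof}

\paragraph{Theorem 1 (Informal -- restated as Theorem~\ref{thm:main}).}
\emph{An algorithm with $s$ bits of memory that estimates the optimal clustering cost to within $\veps n^2$ from $q$ random queries has}
\[
q=\Omega\left(\max\left\{\frac{n}{\veps^2},\ \frac{n^2}{s+\veps^2s^2}\right\}\right).
\]

For $s=\gamma\sqrt n$ this gives \eqref{eq:ghp} in its whole range, with $\sqrt\gamma$ improved to $\gamma^2$. For example, polylogarithmic memory forces $\tilde\Omega(n^2)$ queries, where \eqref{eq:ghp} gives $\tilde\Omega(n^{5/4})$ for constant $\veps$ and $\tilde\Omega(n^{7/4})$ for $\veps=n^{-1/4}$. As in \cite{GHP26}, the bound extends to max cut and minimum bisection (Appendix~\ref{app:cuts}).

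\subsection{Our techniques}

We keep the hard instances of \cite{GHP26}. The algorithm has to tell a uniformly random graph from one whose entries have correlation $\theta=\Theta(\veps)$ with a hidden bipartition.

The proof in \cite{GHP26} cuts the query stream into phases and resamples the graph in each phase. To show that the resampling goes unnoticed, it proves a lower bound for a ``same vector problem'' using Shearer's lemma. A hybrid argument over the phases then leads to a noisy version of the hidden partition communication problem of \cite{KKS15}. That problem is solved by combining hypercontractive bounds on all Fourier levels with a count of walks in a random graph.

\paragraph{One query at a time.}
We never resample the graph. Write it as a vector $G$ of $N=\binom n2$ signs, and let $M$ be the current memory state. The next query is a uniformly random coordinate of $G$. It can say something about the type of the graph only to the extent that $M$ predicts that coordinate. Quantitatively, it yields at most $\E\|\E[G\mid M]\|^2/N$ nats of information. We show that
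\begin{equation}\label{eq:intro}
\E\big\|\E[G\mid M]\big\|^2=O(s+\theta^2s^2)
\end{equation}
for \emph{every} $s$-bit random variable $M$. The first term accounts for remembering $s$ entries of $G$, and the second for remembering the sides of $s$ vertices. Since \eqref{eq:intro} concerns $G$ itself and not just the hidden partition, repeated queries need no separate treatment. Adding up the information over the queries gives the tradeoff.

\paragraph{Even subgraphs.}
A product of entries of $G$ has nonzero mean only if the corresponding pairs form a graph with all degrees even. Such a graph splits into cycles, and a weighted count of cycles is bounded by traces. This gives Lemma~\ref{lem:even}, which yields both \eqref{eq:intro} and the $\Omega(n/\veps^2)$ bound for unlimited memory.

\paragraph{Sources of the ideas.}
Tracking the mutual information between the answer and the memory, and bounding its increments by the squared norm of a conditional mean, is the method of Diakonikolas, Gouleakis, Kane and Rao \cite{DGKR19} for uniformity testing. The same potential is used for the same vector problem in \cite{GHP26}. Streams of sparse parities are analyzed one sample at a time in \cite{GKR20,DTZ20}. For $\theta=0$ and $\theta=1$, the bound \eqref{eq:intro} is an averaged form of the level-1 and level-2 inequalities \cite{OD14}, and we prove it by the exponential moment method familiar from level 1. Sums over even subgraphs, and their comparison with products over cycles, come from the high-temperature expansion of the Ising model (see \cite{ALR87}). The walk count of \cite{GHP26} is a relative of this expansion.

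Closest to our calculations is the work of He \cite{He26} on max cut with chosen queries and unlimited memory. For the same hard instances, up to complementation, He writes the $\chi^2$-divergence as the even-subgraph sum that appears in Lemma~\ref{lem:unlimited}, and bounds it by hypercontractivity. He also treats adaptive queries through the chain rule and squared prediction advantages. Our contribution is to apply the one-step method to the fixed planted graph through \eqref{eq:intro}, and to derive both parts of the theorem from one elementary lemma.

\section{Preliminaries}

\paragraph{Concentration bounds.} We need only the following one.

\begin{proposition}[Hoeffding's inequality \cite{Hoe63}]\label{prop:hoeffding}
If $X$ is a sum of $N$ independent $\{\pm1\}$-valued random variables, then $\Pr[|X-\E X|\ge a]\le2\exp(-a^2/2N)$ for all $a>0$.
\end{proposition}

\paragraph{Basics of information theory.}
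Entropy $H$ and mutual information $I$ are measured in nats. We use the chain rule, the data processing inequality and Fano's inequality \cite{CT06}. The last says that if a function of $M$ equals a uniform bit $D$ with probability $p\ge1/2$, then $I(D;M)\ge\ln2+p\ln p+(1-p)\ln(1-p)$. For $p\ge0.65$ this exceeds $1/25$. Also, since $\ln(1+z)\le z$, a random sign $X$ with mean $\mu$ satisfies
\begin{equation}\label{eq:sign}
\ln2-H(X)=\tfrac{1+\mu}2\ln(1+\mu)+\tfrac{1-\mu}2\ln(1-\mu)\le\mu^2.
\end{equation}

\paragraph{Graph notation and problem definition.}
Let $V=\{1,\dots,n\}$ and $N=\binom n2$. A graph is a vector $G\in\{\pm1\}^{\binom V2}$, with $G_e=1$ if the pair $e$ is an edge. A clustering $\mcalc$ is a partition of $V$. Put $c_{uv}=1$ if $u$ and $v$ share a cluster and $c_{uv}=-1$ otherwise. Then
\[
\cost_G(\mcalc)=|\{e:G_e\ne c_e\}|=\frac12\Big(N-\sum_eG_ec_e\Big),\qquad \OPT(G)=\min_\mcalc\cost_G(\mcalc).
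\]
For $w\in\R^{\binom V2}$ and $F\subseteq\binom V2$, we write $\|w\|$ for the Euclidean norm and $w^F=\prod_{e\in F}w_e$. We call $F$ \emph{even} if every vertex has even degree in $F$. The empty set is even.

\section{Memory--query tradeoffs in the random query model}

\paragraph{The random query model.}
At time $t=1,\dots,q$ the algorithm receives $(e_t,G_{e_t})$, where the $e_t$ are independent uniform elements of $\binom V2$. A deterministic algorithm with $s$ bits of memory starts in a fixed state $M_0$. Its state $M_t$ takes at most $2^s$ values and is an arbitrary function of $t$, $M_{t-1}$ and $(e_t,G_{e_t})$. Its output is a function of $M_q$.\footnote{One may also let the algorithm answer early. We only use whether the answer is below a threshold, and two absorbing states record this at the price of one more bit.} A randomized algorithm is a distribution over deterministic ones, so random bits are free.

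\begin{theorem}\label{thm:main}
Let $n$ be sufficiently large, $n^{-1/2}\le\veps\le1/20$ and $s\ge1$. Suppose that a randomized algorithm with $q$ random queries and $s$ bits of memory estimates $\OPT(G)$ to within $\veps n^2$, with probability at least $2/3$, on every $n$-vertex graph $G$. Then
\[
q=\Omega\left(\max\left\{\frac n{\veps^2},\ \frac{n^2}{s+\veps^2s^2}\right\}\right),
\]
with an absolute implied constant. In particular, \eqref{eq:ghp} holds for $s=\gamma\sqrt n$.
\end{theorem}

\subsection{Input distribution}

For $\theta\in[0,1]$, a graph $G\sim\mcalg_\theta$ is drawn as follows. Choose $x\in\{\pm1\}^n$ uniformly. Given $x$, let the signs $G_{uv}$ be independent with means $\theta x_ux_v$. Thus $\mcalg_0$ is the uniform distribution on graphs. In the \emph{detection problem} with parameter $\theta$, a uniform bit $D$ is drawn, the input is $G\sim\mcalg_{D\theta}$, and the algorithm succeeds if it outputs $D$.

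We first check that the optimal cost reveals $D$ when $\theta=20\veps$. To reach $\veps=n^{-1/2}$, we avoid a union bound over all clusterings by merging the clusters at random into two, as in \cite{CW04}.

\begin{lemma}\label{lem:gap}
Let $n^{-1/2}\le\veps\le1/20$ and $K=(N-3n^{3/2})/2$. With probability $1-o(1)$, a graph $G\sim\mcalg_0$ has $\OPT(G)\ge K$, and a graph $G\sim\mcalg_{20\veps}$ has $\OPT(G)<K-2\veps n^2$.
\end{lemma}

\begin{proof}
For $y\in\{\pm1\}^n$ let $\Phi(y)=\sum_{u<v}G_{uv}y_uy_v$. Under either distribution, Proposition~\ref{prop:hoeffding} and a union bound show that, except with probability $2^{n+1}\exp(-n)=o(1)$,
\begin{equation}\label{eq:conc}
\big|\Phi(y)-\E[\Phi(y)\mid x]\big|\le n^{3/2}\qquad\text{for all }y\in\{\pm1\}^n.
\end{equation}
Assume that \eqref{eq:conc} holds.

Under $\mcalg_0$ it says that $|\Phi(y)|\le n^{3/2}$ for all $y$. Given any clustering, form $y$ by giving each cluster an independent uniform sign. Then $c_{uv}=2\E_y[y_uy_v]-1$, so $\sum_eG_ec_e=2\E_y\Phi(y)-\Phi(\one)\le3n^{3/2}$. Hence the cost is at least $K$.

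Under $\mcalg_{20\veps}$ we have $\Phi(x)\ge20\veps N-n^{3/2}$. So the clustering by the signs of $x$ costs
\[
\tfrac12(N-\Phi(x))\le K-10\veps N+2n^{3/2}<K-2\veps n^2,
\]
because $10N>4n^2$ for $n>5$, and $n^{3/2}\le\veps n^2$.
\end{proof}

\subsection{Even subgraphs}

For $G\sim\mcalg_\theta$ we have $\E[G^F\mid x]=\theta^{|F|}\prod_vx_v^{\deg_F(v)}$. Its mean over $x$ is $\theta^{|F|}$ if $F$ is even and $0$ otherwise. Expanding the product therefore gives, for every $a\in\R^{\binom V2}$,
\begin{equation}\label{eq:expand}
\E\prod_e(1+a_eG_e)=\sum_{F\text{ even}}(\theta a)^F.
\end{equation}

\begin{lemma}\label{lem:even}
If $w\in\R^{\binom V2}$ and $\|w\|\le1/2$, then $\sum_{F\text{ even}}w^F\le5/4$.
\end{lemma}

\begin{proof}
We may assume $w\ge0$. Every even set is an edge-disjoint union of cycles. So, with $C$ ranging over the cycles of the complete graph,
\[
\sum_{F\text{ even}}w^F\le\prod_C(1+w^C)\le\exp\Big(\sum_Cw^C\Big).
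\]
Let $W$ be the symmetric matrix with entries $w_{uv}$ and zero diagonal. A cycle of length $k\ge3$ is counted $2k\ge6$ times in $\tr W^k$. Since $W$ has real eigenvalues, $\tr W^k\le(\tr W^2)^{k/2}=(2\|w\|^2)^{k/2}\le2^{-k/2}$. Therefore
\[
\sum_Cw^C\le\frac16\sum_{k\ge3}2^{-k/2}=\frac{1+\sqrt2}{12}<\ln\frac54.\qedhere
\]
\end{proof}

\subsection{Detection with unlimited memory}

\begin{lemma}\label{lem:unlimited}
If $q\theta^2\le\sqrt N/2$, then no algorithm with $q$ random queries solves the detection problem with probability above $5/8$.
\end{lemma}

\begin{proof}
The queried pairs are independent of $(D,G)$. Condition on them, and let $S=\{e_1,\dots,e_q\}$. The answers amount to the restriction $G_S$, which is uniform on $\{\pm1\}^S$ if $D=0$. If $D=1$, then by \eqref{eq:expand} its density with respect to the uniform distribution is
\[
f_S(g)=2^{|S|}\Pr[G_S=g]=\E\prod_{e\in S}(1+g_eG_e)=\sum_{F\subseteq S\text{ even}}\theta^{|F|}g^F.
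\]
The total variation distance between the two query streams is $\delta=\frac12\E_{S,g}|f_S(g)-1|$, where $g$ is uniform. By Cauchy--Schwarz and the orthonormality of the monomials $g^F$,
\[
4\delta^2\le\E_{S,g}(f_S(g)-1)^2=\sum_{F\ne\emptyset\text{ even}}\Pr[F\subseteq S]\,\theta^{2|F|}\le\sum_{F\ne\emptyset\text{ even}}\Big(\frac{q\theta^2}N\Big)^{|F|}\le\frac14.
\]
Here $\Pr[F\subseteq S]\le(q/N)^{|F|}$ is a union bound over the distinct times at which the pairs of $F$ are queried. The last step is Lemma~\ref{lem:even} for the constant vector $w_e=q\theta^2/N$, whose norm is $q\theta^2/\sqrt N\le1/2$. So the success probability is at most $(1+\delta)/2\le5/8$.
\end{proof}

\subsection{Detection with bounded memory}

We now prove \eqref{eq:intro}, which limits how well a short summary can predict the entries of the graph.

\begin{lemma}\label{lem:predict}
Let $G\sim\mcalg_\theta$ and $s\ge1$. Every random variable $M$ that is jointly distributed with $G$ and takes at most $2^s$ values satisfies
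\[
\E\big\|\E[G\mid M]\big\|^2\le8s+64\theta^2s^2.
\]
\end{lemma}

\begin{proof}
Fix a value $m$ of probability $p_m>0$. Put
\[
\mu=\E[G\mid M=m],\qquad\lambda=\frac1{2\max\{1,\theta\|\mu\|\}},\qquad Z=\prod_e(1+\lambda\mu_eG_e).
\]
Since $\|\theta\lambda\mu\|\le1/2$, identity \eqref{eq:expand} and Lemma~\ref{lem:even} give $\E Z\le5/4$. On the other hand, $|\lambda\mu_eG_e|\le1/2$, and $1+z\ge\exp(z-z^2)$ for $|z|\le1/2$. Hence $Z\ge\exp(\lambda\langle\mu,G\rangle-\lambda^2\|\mu\|^2)>0$. By Jensen's inequality and $\lambda\le1/2$,
\[
\frac54\ge p_m\,\E[Z\mid M=m]\ge p_m\exp\big((\lambda-\lambda^2)\|\mu\|^2\big)\ge p_m\exp\big(\lambda\|\mu\|^2/2\big).
\]
With $L=\ln(3/p_m)$, this gives $\|\mu\|^2\le2L/\lambda=4L\max\{1,\theta\|\mu\|\}$. Thus $\|\mu\|^2\le4L$ or $\|\mu\|\le4\theta L$. In both cases
\[
\|\mu\|^2\le\psi(3/p_m),\qquad\text{where }\psi(z)=4\ln z+16\theta^2\ln^2z.
\]
It remains to average over $m$. The function $\psi$ is increasing and concave on $[3,\infty)$, and $\E[3/p_M]\le3\cdot2^s$. By Jensen's inequality the average is at most $\psi(3\cdot2^s)$, and $\ln(3\cdot2^s)\le2s$.
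\end{proof}

\begin{lemma}\label{lem:bounded}
In the detection problem, every deterministic algorithm with $s\ge1$ bits of memory has
\[
I(D;M_q)\le\frac qN\,(8s+64\theta^2s^2).
\]
\end{lemma}

\begin{proof}
The state $M_t$ is a function of $(M_{t-1},e_t,G_{e_t})$, and $e_t$ is uniform and independent of $(D,G,M_{t-1})$. So data processing, the chain rule and \eqref{eq:sign} give
\begin{align*}
I(D;M_t)-I(D;M_{t-1})&\le I(D;e_t,G_{e_t}\mid M_{t-1})=\frac1N\sum_eI(D;G_e\mid M_{t-1})\\
&\le\frac1N\sum_e\big(\ln2-H(G_e\mid D,M_{t-1})\big)\le\frac1N\,\E\big\|\E[G\mid D,M_{t-1}]\big\|^2.
\end{align*}
Apply Lemma~\ref{lem:predict} conditionally on $D=0$ (with parameter $0$) and on $D=1$ (with parameter $\theta$). It bounds the right side by $(8s+64\theta^2s^2)/N$. Now sum over $t$, starting from $I(D;M_0)=0$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
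Let $\theta=20\veps$. Run the given algorithm on the detection problem, and guess $D=1$ exactly when its estimate is below $K-\veps n^2$. By Lemma~\ref{lem:gap}, the guess is correct with probability at least $2/3-o(1)\ge0.65$. By averaging, we can fix the random bits so that this remains true.

Since $0.65>5/8$, Lemma~\ref{lem:unlimited} gives the first bound below. Fano's inequality gives $I(D;M_q)>1/25$, so Lemma~\ref{lem:bounded} gives the second:
\[
q>\frac{\sqrt N}{2\theta^2}=\Omega\Big(\frac n{\veps^2}\Big),\qquad q>\frac N{25(8s+64\theta^2s^2)}=\Omega\Big(\frac{n^2}{s+\veps^2s^2}\Big).
\]
Finally, let $s=\gamma\sqrt n$. The first bound is the case $\gamma\ge1$ of \eqref{eq:ghp}. The second is $\Omega(\min\{n/(\veps^2\gamma^2),\,n^{3/2}/\gamma\})$, which implies the case $\gamma<1$ because then $\gamma^2\le\sqrt\gamma$.
\end{proof}

\appendix

\section{Memory--query tradeoffs for max cut and minimum bisection}\label{app:cuts}

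For $y\in\{\pm1\}^n$, let $\cut_G(y)$ be the number of edges whose endpoints have different signs. The max cut size is the maximum of $\cut_G(y)$ over all $y$. For even $n$, the minimum bisection size is its minimum over those $y$ with $\langle y,\one\rangle=0$. The following strengthens \cite[Theorem~A.1]{GHP26}.

\begin{theorem}
For $3n^{-1/2}\le\veps\le1/20$, Theorem~\ref{thm:main} also holds with $\OPT(G)$ replaced by the max cut size or by the minimum bisection size.
\end{theorem}

\begin{proof}
Only Lemma~\ref{lem:gap} needs a substitute. For max cut we run the algorithm on the complement $-G$, by negating each answer. Let $B=\frac12\lfloor n^2/4\rfloor$ and $\Delta(y)=\frac14(\Phi(y)-\Phi(\one))$. If $y$ separates $k\le2B$ pairs, then
\[
\cut_G(y)=k/2-\Delta(y),\qquad\cut_{-G}(y)=k/2+\Delta(y).
\]
Assume \eqref{eq:conc}. Under $\mcalg_0$ we have $|\Delta(y)|\le n^{3/2}/2$ for all $y$. So every bisection of $G$ has size at least $B-n^{3/2}/2$, and every cut of $-G$ has size at most $B+n^{3/2}/2$.

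Under $\mcalg_\theta$ with $\theta=20\veps$, Proposition~\ref{prop:hoeffding} gives $b=|\langle x,\one\rangle|\le n^{2/3}$ with probability $1-o(1)$. Flip $\lfloor b/2\rfloor$ of the majority signs of $x$. The resulting $y$ separates $2B$ pairs and has $\langle x,y\rangle\ge n-b$. Since $\E[\Phi(z)\mid x]=\theta(\langle x,z\rangle^2-n)/2$ for every $z\in\{\pm1\}^n$,
\[
\Delta(y)\ge\frac\theta8\big((n-b)^2-b^2\big)-\frac{n^{3/2}}2=\Big(\frac52-o(1)\Big)\veps n^2-\frac{n^{3/2}}2>2\veps n^2+\frac{n^{3/2}}2,
\]
where we used $n^{3/2}\le\veps n^2/3$. In both problems, then, a gap of more than $2\veps n^2$ separates the optima under the two distributions with probability $1-o(1)$. A threshold in the middle of the gap solves the detection problem with probability at least $0.65$, and Lemmas~\ref{lem:unlimited} and~\ref{lem:bounded} apply as before.
\end{proof}

\end{document}
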